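\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\T}{^{\top}}
\newcommand{\0}{{\mathbf0}}
\newcommand{\1}{{\mathbf1}}

\title{Two Short Proofs of Linear Programming Duality\\
from the Minimax Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Von Stengel (2024) derived linear programming duality from the
minimax theorem in two ways: by proving Tucker's Theorem from
Gordan's, and by adding a row to Dantzig's game.
We give short proofs of both results in full.
The first applies Gordan's Theorem twice and eliminates no
variables.
The second compares an optimal strategy with a solution of linear
equations that may have negative components.
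Unlike the original proof and its simplification by Adler and von
Stengel (2026), it needs no auxiliary linear program and no basic
feasible solutions.
\end{abstract}

\section{Introduction and summary}

Dantzig \cite{dantzig} associated a symmetric zero-sum game with a
linear program (LP) and its dual.
An optimal strategy of this game, which exists by von Neumann's
minimax theorem \cite{vN}, usually solves both LPs or shows that
one of them is infeasible.
In a degenerate case it does neither, so a proof of LP duality from
the minimax theorem needs a further argument.
Such arguments were found by Adler \cite{adler}, Brooks and Reny
\cite{BR}, and von Stengel \cite{vS}.
They must avoid the Lemma of Farkas and its variants, which give LP
duality by themselves.
As in \cite{vS}, we say that one theorem \textit{proves} another if
the second is derived from the first, applied to suitable matrices.

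This article gives simpler proofs of the two main results of
\cite{vS}.
The statements are von Stengel's, and our contribution is the
proofs, which are independent of each other.

The first result \cite[theorem~6]{vS} is that the Theorem of Gordan
\cite{gordan} proves the Theorem of Tucker \cite{tucker}.
This is the only difficult step on one route from the minimax
theorem to LP duality.
The proofs in \cite{adler,vS} eliminate variables from a system of
linear equations.
Our proof of this result, Theorem~\ref{t-gotu} below, deletes one
column at a time and takes a weighted sum of the solutions obtained
by induction.
Gordan's Theorem itself supplies the weights.
No rank, basis, or elimination is involved.

The second result \cite[theorem~7]{vS}, our Theorem~\ref{t-BM}, is
the harder one.
It concerns Dantzig's game with one more row, which contains a
large number~$M$.
Solving this single game yields optimal LP solutions, or else a
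certificate and an exact measure of infeasibility.
The simplest earlier proof that we know is the recent one by Adler
and von Stengel \cite{AvS}.
Both it and the original proof obtain $M$ from an auxiliary
``Phase~I'' LP, and therefore rest on the theorem that this LP
attains its optimum at a basic feasible solution.
We observe that the payoff inequalities are needed for this purpose
only on the supports of the two optimal strategies, where they are
equations.
Equations can be multiplied by numbers of either sign.
It is therefore enough to fix in advance one solution of a system
of linear equations for each pair of supports, with no regard to
feasibility.
The main step of the proof is then the single line (\ref{key}).

Section~\ref{s-state} fixes the notation.
Sections~\ref{s-gotu} and~\ref{s-M} contain the two proofs.
Section~\ref{s-disc} compares them with earlier ones and records
which ideas are borrowed.

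\section{Linear programs and zero-sum games}
\label{s-state}

We use the notation of \cite{vS}.
Let $[n]=\{1,\ldots,n\}$.
Vectors are columns, $\0$ and $\1$ have all components $0$ and $1$,
respectively, and inequalities (also strict ones) are meant
componentwise.
The \textit{support} of a vector is the set of indices of its
nonzero components.

For $A\in\reals^{m\times n}$, $b\in\reals^m$, $c\in\reals^n$, the
primal and dual LP are
\begin{align}
\label{P}
&\text{maximize }~c\T x\quad\text{subject to}\quad
Ax\le b,\quad x\ge\0,\\
\label{D}
&\text{minimize }~b\T y\quad\text{subject to}\quad
A\T y\ge c,\quad y\ge\0.
\end{align}
Feasible $x$ and $y$ fulfill $c\T x\le y\T Ax\le b\T y$
(\textit{weak duality}).
So if $b\T y\le c\T x$, then equality holds and both are optimal.
\textit{LP duality} asserts that such a pair exists whenever both
LPs are feasible.

A \textit{mixed strategy} is a nonnegative vector whose components
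sum to~$1$.
The \textit{minimax theorem} asserts that for every real matrix $G$
there are mixed strategies $x$ and $y$ and a number $v$ with
\begin{equation}
\label{mm}
Gx\le\1v,\qquad y\T G\ge v\1\T.
\end{equation}
The number $v$ is unique and is the \textit{value} of the game~$G$.
Any such $x$ is a \textit{min-max} strategy, and any such $y$ a
\textit{max-min} strategy.
Because (\ref{mm}) forces $y\T Gx=v$, every such pair fulfills
\begin{equation}
\label{br}
(Gx)_i=v~~\text{ if }y_i>0,\qquad
(y\T G)_j=v~~\text{ if }x_j>0.
\end{equation}

Dantzig's game has $\ell=m+n+1$ rows and columns and is given by
\begin{equation}
\label{B}
B=\begin{bmatrix}
0&A&-b\\
-A\T&0&c\\
b\T&-c\T&0
\end{bmatrix}.
\end{equation}
It is skew-symmetric, $B=-B\T$, so that $z\T Bz=0$ for all~$z$.
Suppose $z=(y,x,t)\ge\0$ and $Bz\le\0$.
If $t>0$, then $x/t$ and $y/t$ are feasible and $b\T y\le c\T x$,
so they are optimal with equal objective values.
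If $t=0$ and $(Bz)_\ell<0$, then
\begin{equation}
\label{cert}
x\ge\0,\quad y\ge\0,\quad Ax\le\0,\quad A\T y\ge\0,\quad
b\T y-c\T x<0.
\end{equation}
This certifies that (\ref{P}) or (\ref{D}) is infeasible, because
feasible $\bar x$ and $\bar y$ would give
$b\T y-c\T x\ge y\T A\bar x-\bar y\T Ax\ge0$.
The degenerate case is $t=(Bz)_\ell=0$.

\section{Proving Tucker's Theorem without elimination}
\label{s-gotu}

Gordan's Theorem says that every real matrix $A$ fulfills
\begin{equation}
\label{gordan}
\exists y~:~y\T A>\0\T
\qquad\text{or}\qquad
\exists x~:~Ax=\0,~~x\ge\0,~~x\ne\0.
\end{equation}
Tucker's Theorem says that every real matrix $A$ fulfills
\begin{equation}
\label{tucker}
\exists x,y~:\quad Ax=\0,\quad x\ge\0,\quad y\T A\ge\0\T,\quad
x\T+y\T A>\0\T.
\end{equation}

\begin{theorem}[von Stengel {\cite[theorem~6]{vS}}]
\label{t-gotu}
Statement $(\ref{gordan})$ proves $(\ref{tucker})$.
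\end{theorem}

\begin{proof}
We use induction on the number $n$ of columns $A_1,\ldots,A_n$
of~$A$, with nothing to show for $n=0$.
If $y\T A>\0\T$ for some $y$, take $x=\0$.
Otherwise (\ref{gordan}) gives some $u\ge\0$ with $Au=\0$ and
nonempty support~$S$.
For each $j\in S$, let $x^{(j)},y^{(j)}$ fulfill (\ref{tucker}) for
$A$ without its $j$th column, and insert a zero as the $j$th
component of~$x^{(j)}$.

Let $Q$ be the square matrix with entries $q_{jk}=(y^{(j)})\T A_k$
for $j,k\in S$.
Then $q_{jk}\ge0$ for $j\ne k$, and $Qu_S=\0$ for the restriction
$u_S$ of $u$ to~$S$.
No vector $g$ fulfills $Qg>\0$.
Namely, let $\lambda=g_j/u_j$ be the largest of the ratios
$g_k/u_k$ for $k\in S$.
Then $g-u_S\lambda$ is nonpositive with $j$th component zero, so
$(Qg)_j=(Q(g-u_S\lambda))_j\le0$.
Hence, (\ref{gordan}) applied to $Q\T$ gives some $\pi\ge\0$,
$\pi\ne\0$ with $\pi\T Q=\0\T$.
Let
\[
x=u+\sum_{j\in S}x^{(j)}\pi_j\,,\qquad
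y=\sum_{j\in S}y^{(j)}\pi_j\,.
\]
Then $Ax=\0$ and $x\ge\0$.
For $k\in S$ we have $y\T A_k=0$ and $x_k>0$.
For $k\notin S$ we have $y\T A_k\ge0$ and $x_k+y\T A_k>0$, because
this holds for every pair $x^{(j)},y^{(j)}$.
\end{proof}

The remaining steps from the minimax theorem to LP duality are
standard (see \cite{tucker,vS}).
We include them for completeness.

\begin{proposition}
The minimax theorem proves $(\ref{gordan})$, and $(\ref{tucker})$
proves LP duality.
\end{proposition}

\begin{proof}
Consider the game with the rows of $A$ and of $-A$.
If its value is at most zero, then a min-max strategy $x$ fulfills
$Ax=\0$.
If not, then a max-min strategy $(y^+,y^-)$ fulfills
$(y^+-y^-)\T A>\0\T$.
This shows (\ref{gordan}).

Next, apply (\ref{tucker}) to $B$ in (\ref{B}) with the columns of
an identity matrix appended.
This gives $z',z''\ge\0$ with $Bz'\le\0$, $B\T z''\ge\0$, and
$z'+B\T z''>\0$.
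Then $z=z'+z''$ fulfills $Bz\le\0$ and $z-Bz>\0$, which excludes
the degenerate case at the end of Section~\ref{s-state}.
\end{proof}

\section{Solving the extended Dantzig game}
\label{s-M}

In this section we assume only the minimax theorem.

\begin{theorem}[von Stengel {\cite[theorem~7]{vS}}]
\label{t-BM}
Given $A,b,c$, the following holds for all sufficiently large~$M$.
If $(\ref{P})$ and $(\ref{D})$ are both feasible, then some pair
$x,y$ of feasible solutions fulfills $\1\T x+\1\T y+1\le M$.
The value $v$ of the game
\begin{equation}
\label{BM}
B_M=\begin{bmatrix}
0&A&-b\\
-A\T&0&c\\
b\T&-c\T&0\\
\1\T&\1\T&-M
\end{bmatrix}
\end{equation}
fulfills $0\le v<1$, and:
\begin{itemize}
\item[\textup{(a)}]
Both LPs are feasible if and only if $v=0$.
In that case, for every min-max strategy $(y,x,t)$ we have $t>0$,
the vectors $x/t$ and $y/t$ are optimal for $(\ref{P})$ and
$(\ref{D})$ with equal objective values, and $(y,x,t,0)$ is a
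max-min strategy.
\item[\textup{(b)}]
If $v>0$, then every max-min strategy $(y,x,r,s)$ has $r=0$ and
$s=v$, and $x,y$ form a certificate $(\ref{cert})$ of
infeasibility.
The least $w$ for which
\begin{equation}
\label{relax}
A\bar x\le b+\1w,\quad -A\T\bar y\le-c+\1w,\quad
\bar x\ge\0,\quad\bar y\ge\0
\end{equation}
has a solution $\bar x,\bar y$ is $w=(M+1)/(1/v-1)$.
\item[\textup{(c)}]
Suppose the entries of $A,b,c$ are rational, with largest absolute
value $\alpha$ of a numerator and largest denominator~$\beta$.
Then
\begin{equation}
\label{Mell}
M=\ell!\,\ell\,\alpha^\ell\beta^{\ell^2+\ell}+1
\end{equation}
is sufficiently large, and its bit-size is polynomial in that of
$A,b,c$.
\end{itemize}
\end{theorem}

In (a), the LP solutions have to be read from the min-max strategy.
For example, if $A,b,c$ are zero, then the first row of $B_M$ is a
max-min strategy, and it has no positive $t$ to divide by.

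We first say how large $M$ has to be.
Let $B$ be any skew-symmetric $\ell\times\ell$ matrix, and let
$e=(0,\ldots,0,1)\T\in\reals^\ell$.
For $I,J\subseteq[\ell]$, consider the linear equations
\begin{equation}
\label{E}
(Bh)_i=w\quad(i\in I),\qquad h_j=0\quad(j\notin J),\qquad h_\ell=1
\end{equation}
in the unknowns $h\in\reals^\ell$ and $w\in\reals$, \textit{without
sign constraints}.
If two solutions differ in~$w$, then the line through them contains
a solution with $w=0$.
So if (\ref{E}) is solvable, then it has a solution with least
$|w|$.
Fix one such solution for each of the finitely many solvable
systems, and let
\begin{equation}
\label{H}
H=\text{the maximum of $\1\T h$ over these fixed solutions}.
\end{equation}
We have $H\ge1$, because $I=\emptyset$ and $J=\{\ell\}$ give $h=e$.

We will show that every $M\ge H$ is sufficiently large.
For Dantzig's matrix $B$ and $K=M+1$, the game in the next theorem
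is~$B_M$.

\begin{theorem}
\label{t-core}
Let $B=-B\T$ and $K\ge H$, and let $v$ be the value of the game
\[
\begin{bmatrix}B\\ \1\T-Ke\T\end{bmatrix}.
\]
Then $0\le v<1$, and every min-max strategy $z$ fulfills
\begin{equation}
\label{col}
Bz\le\1v,\qquad z_\ell\ge(1-v)/K.
\end{equation}
If $v>0$, then every max-min strategy
$(p,s)\in\reals^\ell\times\reals$ fulfills
\begin{equation}
\label{claim}
s=v,\qquad p_\ell=0,\qquad Bp\le-e\,vK.
\end{equation}
\end{theorem}

\begin{proof}
For this game, the inequalities (\ref{mm}) state (\ref{col}) and
\begin{equation}
\label{row}
sKe\T\le p\T B+(s-v)\1\T,
\end{equation}
where $\1\T p=1-s$.
By (\ref{col}), $0=z\T Bz\le v$.
Assume $v>0$.
Then $s<1$, because otherwise $p=\0$ and (\ref{row}) gives
$K\le1-v<1$.
Multiplying (\ref{row}) by $p$ shows
\begin{equation}
\label{self}
0\le sKp_\ell\le(s-v)(1-s).
\end{equation}
Hence $v\le s<1$, and $z_\ell>0$ by (\ref{col}).

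Let $I$ be the support of $p$ and $J$ the support of~$z$.
By (\ref{br}), the pair $(z/z_\ell,\,v/z_\ell)$ solves (\ref{E}).
The fixed solution $(h,w)$ of this system therefore fulfills
$w\le v/z_\ell\le vK/(1-v)$ and $\1\T h\le K$.
Again by (\ref{br}), equality holds in (\ref{row}) for all columns
in~$J$, and $h$ is zero outside~$J$.
So, whatever the signs in $h$, multiplying (\ref{row}) by $h$ gives
\begin{equation}
\label{key}
sK~=~(1-s)\,w+(s-v)\,\1\T h~\le~\frac{1-s}{1-v}\,vK+(s-v)K.
\end{equation}
This simplifies to $1\le(1-s)/(1-v)$, that is, $s\le v$.
Thus $s=v$, and then (\ref{self}) and (\ref{row}) give the rest of
(\ref{claim}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-BM}]
Let $M\ge H$, and apply Theorem~\ref{t-core} to $B$ in (\ref{B})
with $K=M+1$.

If $v=0$, then every min-max strategy $z=(y,x,t)$ has $Bz\le\0$ and
$t\ge1/K$ by (\ref{col}).
So $x/t$ and $y/t$ are feasible and optimal with equal objective
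values, and $(z,0)$ is a max-min strategy because
$z\T B=-(Bz)\T\ge\0\T$.

If $v>0$, then (\ref{claim}) with $p=(y,x,r)$ states $s=v$, $r=0$,
and
\[
Ax\le\0,\qquad A\T y\ge\0,\qquad b\T y-c\T x\le-vK.
\]
Thus (\ref{cert}) holds and one of the LPs is infeasible, which
also completes~(a).
Because $\1\T y+\1\T x=1-v$, any solution to (\ref{relax}) fulfills
\[
0\le y\T A\bar x-x\T A\T\bar y\le b\T y-c\T x+(1-v)w
\le-vK+(1-v)w,
\]
so $w\ge vK/(1-v)=(M+1)/(1/v-1)$.
By (\ref{col}), this bound is attained with
$(\bar y,\bar x,1)=z/z_\ell$ for any min-max strategy~$z$.
This shows~(b).

So far we have only used $K\ge H$, so the same argument applies
with $K=M$.
If both LPs are feasible, it gives feasible solutions $x/t$ and
$y/t$ with $\1\T x/t+\1\T y/t+1=1/t\le M$, which is the first claim
of the theorem.

For (c), we fix the solutions to (\ref{E}) so that $H$ is at most
the number in (\ref{Mell}).
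If $\alpha=0$, then $B=0$ and we take $(h,w)=(e,0)$, so $H=1$.
Let $\alpha\ge1$.
In a solvable system (\ref{E}), substitute the prescribed
components of $h$, and also $w=0$ if some solution has $w=0$.
Then every solution of the remaining at most $\ell$ equations has
least~$|w|$.
Multiply each equation by the product of the denominators in its
row of~$B$.
All coefficients and right-hand sides become integers of absolute
value at most $\alpha\beta^\ell$.
Apply Cramer's rule to a largest nonsingular square submatrix of
the coefficients (possibly empty), with the other unknowns set to
zero.
This gives a solution with $|h_j|\le\ell!\,(\alpha\beta^\ell)^\ell$
for $j<\ell$.
Hence $H\le\ell!\,\ell\,\alpha^\ell\beta^{\ell^2}+1\le M$.
Finally,
$\log M=O(\ell\log\ell+\ell\log\alpha+\ell^2\log\beta)$.
\end{proof}

\section{Discussion and related work}
\label{s-disc}

Von Stengel's proof of Theorem~\ref{t-gotu}, which builds on Adler
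\cite[section~4]{adler}, chooses a nonnegative solution to $Ax=\0$
of maximal support.
It distinguishes cases by the rank of the corresponding columns,
eliminates their variables with an invertible matrix, applies
Gordan's Theorem to what remains, and substitutes back.
Elimination also underlies the algorithm in
\cite[section~7.3]{AvS}, and it is suggested in
\cite[section~9]{vS} that a fair amount of linear algebra may be
unavoidable.
The proof in Section~\ref{s-gotu} uses none beyond matrix
multiplication.
Its recursion branches, so unlike elimination it does not give an
efficient reduction.

The two ingredients of that proof are known from other settings.
Solutions that each omit one constraint are combined by Conforti,
Di Summa, and Zambelli \cite{CDZ} (see \cite[section~10]{vS}), as
they are in the usual proof of Helly's theorem.
Up to scaling its components, $\pi$ is a stationary distribution of
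a Markov chain, and our argument for its existence is essentially
the one by which Hart and Schmeidler \cite{HS} obtain such a
distribution from the minimax theorem.

The original proof of Theorem~\ref{t-BM} starts from the Phase~I
problem
\begin{equation}
\label{phase}
\text{minimize }~w\quad\text{subject to}\quad
Bh\le\1w,\quad h\ge\0,\quad h_\ell=1.
\end{equation}
It first shows, by repeatedly shrinking the support of a feasible
solution, that such an LP has an optimal basic feasible solution
\cite[lemma~2]{vS}.
It then compares this optimum with the strategies in the game
\cite[theorem~8]{vS}.
Adler and von Stengel \cite[theorems 2 and~3]{AvS} shorten the
comparison.
They transform the Brooks--Reny game into a bounded version of
(\ref{phase}) and its dual, transform $B_M$ into a second pair of
LPs, and show that the two duals have the same optimal solutions.
They assume that the bound $M$ is slack at some optimum, and
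justify this with optimal basic feasible solutions
\cite[section~7.2]{AvS}.
Their approach also gives bijections between the optimal strategies
of the different games, which we do not consider.

Our proof works in $B_M$ directly, and never needs to know that
(\ref{phase}) has an optimum.
That fact is replaced by the observation that, on the solutions to
(\ref{E}), the variable $w$ is constant or takes the value zero.
The vector $h$ may have negative components and may violate
$Bh\le\1w$ in rows outside~$I$.
Determinants occur only in the explicit bound (\ref{Mell}).
For general real data, (\ref{H}) shows that a suitable $M$ exists
but, like the earlier definitions, does not compute it efficiently.

Several steps are adapted from these works.
Line (\ref{key}) corresponds to the chain of inequalities in the
proof of \cite[theorem~8]{vS}.
Indeed, if $(h,w)$ is instead an optimal solution to (\ref{phase})
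with $\1\T h\le K$, then (\ref{key}) holds with ``$\le$'' in place
of ``$=$'', so our proof of (\ref{claim}) also covers the choice of
$M$ made there.
Skew-symmetry is used to show $s\ge v$ and $r=0$ in both \cite{vS}
and \cite{AvS}, and (\ref{self}) merges these two uses.
The case $v=0$ is treated as in \cite{vS}.
The determinant estimate is standard, with denominators cleared by
rows as in \cite[section~7.2]{AvS}.
More generally, describing optimal strategies by linear equations
on submatrices goes back at least to Shapley and Snow \cite{SS},
and Bludov \cite[section~3]{bludov} chooses a large penalty
constant by inspecting finitely many supports in a topological
proof of LP duality.

\end{document}
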